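\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\bG}{\mathbb G}
\newcommand{\bA}{\mathbb A}
\newcommand{\bV}{\mathbb V}
\newcommand{\hG}{\widehat{\mathcal G}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cgen}{c_{\mathrm{gen}}}
\newcommand{\tto}{\rightrightarrows}
\DeclareMathOperator{\VE}{VE}
\DeclareMathOperator{\Hom}{Hom}
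\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tot}{Tot}

\title{Spencer operators on arbitrary Lie groupoids\\ and the optimal van Est range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Cartan forms of Lie pseudogroups, symplectic groupoids and contact groupoids are all described by multiplicative forms with coefficients. Differentiating such a form along the units gives a Spencer operator on the Lie algebroid; we call this assignment the \emph{Lie functor}. The main theorem of Salazar's thesis \cite[Theorem 1]{Sal}, also published in \cite{CSS}, says that the Lie functor is bijective when the source fibers are connected and simply connected. Jet groupoids, gauge groupoids and actions of compact groups often violate this hypothesis. In this paper we remove it, and we determine how much connectivity is really needed.

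The hypothesis was kept in the later extensions to tensors \cite{BD} and to coefficients in VB-groupoids \cite{DE}. It also governs the cohomological form of the theorem. For a representation $E$ of a Lie groupoid $\G\tto M$ with Lie algebroid $A$, there is a van Est map from $k$-forms on the nerve to the Weil complex,
\[
\VE:\ H^p(\G):=H^p\big(\Omega^k(\G_\bullet,E)\big)\longrightarrow H^p(A):=H^p\big(W^{\bullet,k}(A,E)\big),
\]
which on $1$-cocycles is the Lie functor. If the source fibers are $n$-connected, then $\VE$ is bijective for $p\le n$ and injective for $p=n+1$. This is due to Crainic for $k=0$ \cite{Cr}, to Arias Abad and Crainic for trivial coefficients \cite{AC1}, and to Cabrera and Drummond in general \cite{CD}. As far as we know it is the best general range available; see \cite{Gr}, and \cite{CH} for higher groupoids.

That range does not involve $k$. Yet for a Lie group, Bott's computation \cite{Bo} and the classical van Est theorem give bijectivity for $p\le n+k$. We show that the correct range for all Lie groupoids is $p\le n+\nu$. Here $\nu$, the \emph{depth}, is the first degree in which the Poincar\'e lemma fails for the Weil complex. It is a local invariant of $(A,E,k)$.

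The depth can be estimated from the orbits. Let $c(x)$ be the codimension of the orbit through $x$, let $c_{\max}$ be its maximum, and let $\cgen$ be the least integer for which $\{x: c(x)\le\cgen\}$ is dense. For a proper groupoid, $\cgen=\dim M/\G$. The table shows the outcome for the Lie functor.

\begin{center}
\begin{tabular}{|c|p{5.9cm}|p{5.9cm}|}
\hline
\textbf{Depth} & \textbf{Guaranteed when} & \textbf{Enough for bijectivity}\\
\hline
$\nu\ge0$ & always & connected $s$-fibers, with $H_1(\,\cdot\,;\R)=0$ over a dense set\\
\hline
$\nu\ge1$ & $k>\cgen$ & connected $s$-fibers\\
\hline
$\nu\ge2$ & $k\ge c_{\max}+2$, or $\G$ is proper and $k\ge\dim M/\G+2$ & no condition\\
\hline
\end{tabular}
\end{center}

\subsection*{Description of the sections}

\noindent\underline{\textbf{Section 1: preliminaries.}} We introduce the cohomology sheaves $\cH^q$ of the Weil complex, so that $\nu=\inf\{q:\cH^q\ne0\}$. The sheaf $\cB=\cH^0$ consists of the basic $E$-valued $k$-forms.

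\medskip
\noindent\underline{\textbf{Section 2: integration on an arbitrary Lie groupoid.}} Here we prove the version of Salazar's theorem that assumes nothing about the source fibers.

\begin{theorem}\label{T1}
Let $\G$ be any Lie groupoid and $D$ an $E$-valued $k$-Spencer operator on $A$. There is a canonical groupoid $\hG_D\tto M$ with an \'etale morphism $\hG_D\to\G$ whose kernel is $\cB$. The multiplicative forms with Spencer operator $D$ correspond bijectively to the continuous groupoid morphisms $\G\to\hG_D$ that split it.

If $\G$ is $s$-connected, then $D$ has period maps $\mathrm{per}_x(D):H_1(s^{-1}(x);\R)\to\cB_x$ for $x\in M$. It integrates if and only if they all vanish, and the integration is then unique.

The Lie functor is bijective in each of the following cases:
\begin{enumerate}
\item[(a)] $\G$ is $s$-connected, and the points $x$ with $H_1(s^{-1}(x);\R)=0$ or $c(x)<k$ are dense;
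\item[(b)] $\G$ is $s$-connected and $\nu\ge1$;
\item[(c)] $\nu\ge2$.
\end{enumerate}
\end{theorem}

\noindent\underline{\textbf{Section 3: the van Est theorem with depth.}} We then treat all cohomological degrees. The value $n=-1$ below imposes no connectivity at all.

\begin{theorem}\label{T2}
Let $\G$ be a Hausdorff Lie groupoid with homologically $n$-connected $s$-fibers, $n\ge-1$. Then $H^p(\G)=H^p(A)=0$ for $p<\nu$, and $\VE$ is bijective for $p\le n+\nu$. If $\nu$ is finite and $N=n+\nu+1$, there is an exact sequence
\[
0\to H^N(\G)\xrightarrow{\VE}H^N(A)\to\Hom_\G(\cS,\cH^\nu)\to H^{N+1}(\G)\xrightarrow{\VE}H^{N+1}(A),
\]
where $\cS$ is the sheaf formed by the reduced homology groups $\widetilde H_{n+1}(s^{-1}(x);\R)$.
\end{theorem}

\noindent\underline{\textbf{Section 4: optimality.}} This range is the best possible in every Morita class, for every $E$ and $k$.

\begin{theorem}\label{T3}
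Let $\G$ have homologically $n$-connected $s$-fibers, $n\ge-1$, and let $\nu$ be finite. Then there is a Morita equivalent groupoid, again with homologically $n$-connected $s$-fibers, whose van Est map is not surjective in degree $n+\nu+1$. It is Hausdorff if $\G$ is.
\end{theorem}

\begin{corollary}\label{C1}
The Lie functor is bijective on all groupoids Morita equivalent to $\G$ if and only if $\nu\ge2$. If $\G$ is $s$-connected, it is bijective on all $s$-connected groupoids Morita equivalent to $\G$ if and only if $\nu\ge1$.
\end{corollary}

These converses concern Morita classes. For a single groupoid the exact answer is given by Theorems \ref{T1} and \ref{T2}. We reduce it to a topological criterion only when $s$ is proper with connected fibers (Proposition \ref{sproper}).

\medskip
\noindent\underline{\textbf{Section 5: estimates for the depth.}} One would like the depth to be controlled by the generic orbits alone. This fails in general (Example \ref{nonproper}), but holds for all proper groupoids, however singular.

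\begin{theorem}\label{T4}
For every $\G$ and $E$ one has $\nu\ge k-c_{\max}$, and $\nu\ge1$ if $k>\cgen$. If $\G$ is proper, then
\[
\nu\ \ge\ k-\dim M/\G .
\]
\end{theorem}

Together with Theorems \ref{T1} and \ref{T2}, this gives:

\begin{corollary}\label{C2}
Let $\G$ be proper, with homologically $n$-connected $s$-fibers, $n\ge-1$. Then $H^p(\Omega^k(\G_\bullet,E))=0$ for $p<k-\dim M/\G$, and $\VE$ is bijective for $p\le n+\max(0,k-\dim M/\G)$. For $k\ge\dim M/\G+2$ the Lie functor is bijective.
\end{corollary}

\section{Preliminaries}

Bases and source fibers are Hausdorff and second countable. The space of arrows is required to be Hausdorff only where this is stated; properness includes it. Homology has real coefficients. A manifold is \emph{homologically $n$-connected} if it is nonempty and its reduced homology vanishes in degrees $\le n$. The structure maps of $\G$ are $s,t,m,u,i$, and $v_0,\dots,v_p:\G_p\to M$ are the vertex maps of the nerve, with $v_0(g_1,\dots,g_p)=t(g_1)$. We fix $E$ and $k\ge0$ and usually omit them from the notation.

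\subsection{Multiplicative forms and Spencer operators}

A form $\theta\in\Omega^k(\G,t^*E)$ is \emph{multiplicative} if $(m^*\theta)_{(g,h)}=pr_1^*\theta+g\cdot pr_2^*\theta$. A \emph{$k$-Spencer operator} is a linear map $D:\Gamma(A)\to\Omega^k(M,E)$ together with a bundle map $l:A\to\wedge^{k-1}T^*M\otimes E$ such that
\begin{align*}
D(f\alpha)&=fD(\alpha)+df\wedge l(\alpha), & D[\alpha,\beta]&=L_\alpha D(\beta)-L_\beta D(\alpha),\\
l[\alpha,\beta]&=L_\alpha l(\beta)-i_{\rho(\beta)}D(\alpha), & i_{\rho(\alpha)}l(\beta)&=-i_{\rho(\beta)}l(\alpha).
\end{align*}
Here $\rho$ is the anchor and $L_\alpha$ is the Lie derivative on $E$-valued forms. We write $D$ for the pair $(D,l)$. If $\phi_\alpha^\epsilon$ is the flow of $\alpha$ by local bisections, the Lie functor is
\[
D_\theta(\alpha)=\frac{d}{d\epsilon}\Big|_{\epsilon=0}(\phi^\epsilon_\alpha)^{-1}\cdot(\phi^\epsilon_\alpha)^*\theta,\qquad l_\theta(\alpha)=u^*(i_\alpha\theta).
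\]

\subsection{Forms as functions; the Weil complex}

Following \cite{BC,CD}, consider the Lie groupoid
\[
\bG=(T\G)^{\oplus k}\oplus t^*E^*\ \tto\ (TM)^{\oplus k}\oplus E^*
\]
and its Lie algebroid $\bA$. The rescalings $h_\lambda$, $\lambda\in\R^{k+1}$, of the summands are groupoid morphisms, and so are the permutations of the first $k$ summands. Hence
\[
\Pi=\mathrm{Alt}\circ\frac{\partial^{k+1}}{\partial\lambda_1\cdots\partial\lambda_{k+1}}\Big|_{\lambda=0}h_\lambda^*
\]
is a projector on $(C^\infty(\bG_\bullet),\delta)$ and on $(\Gamma(\wedge^\bullet\bA^*),d)$, commuting with the differentials. Its images are $\Omega^k(\G_\bullet,E):=\Omega^k(\G_\bullet,v_0^*E)$ and the \emph{Weil complex} $W^\bullet(A)=W^{\bullet,k}(A,E)$.

We use the following facts from \cite[Sections 2 and 4]{CD}. They hold up to signs that depend only on the degree and play no role here.
\begin{itemize}
\item The $1$-cocycles of the two complexes are the multiplicative forms and the Spencer operators.
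\item $W^0(A)=\Omega^k(M,E)$, and $d\omega$ is the Spencer operator $\alpha\mapsto(L_\alpha\omega,i_{\rho(\alpha)}\omega)$.
\item The van Est map of $\bG$ commutes with $\Pi$. Its restriction $\VE$ is natural for groupoid morphisms, and is the Lie functor on $1$-cocycles.
\end{itemize}
Pull-backs of forms will always mean pull-backs of the corresponding functions, so that the action on $E$ is implicit. For instance, multiplicativity reads $m^*\theta=pr_1^*\theta+pr_2^*\theta$.

\subsection{Depth}

The assignment $U\mapsto W^\bullet(A|_U)$ is a bounded complex $\cW(A)$ of sheaves on $M$. Its terms are $C^\infty_M$-modules, hence fine. Let $\cH^q=\cH^q(A)$ be its cohomology sheaves. Thus $\cB=\cH^0$ consists of the local forms with $L_\alpha\omega=0$ and $i_{\rho(\alpha)}\omega=0$ for all $\alpha$.

\begin{definition}
The \textbf{depth} of $(A,E,k)$ is $\nu=\inf\{q:\cH^q\neq0\}\in\{0,1,\dots,\infty\}$.
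\end{definition}

For a submersion $f:X\to M$ we write $f^!\G=X\times_M\G\times_MX$ and $f^!A$ for the pull-back groupoid and algebroid, with coefficients $f^*E$.

\begin{lemma}\label{poincare}
The pull-back $f^{-1}\cW(A)\to\cW(f^!A)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The open sets $U\times\R^r\subset X$ on which $f$ is the first projection form a basis. On such a set $f^!A=A|_U\times T\R^r$, and its associated big algebroid is $\bA|_U\times T\R^{r(k+1)}$. By the usual Poincar\'e homotopy in the second factor, the projection onto $\bA|_U$ induces a quasi-isomorphism. Apply $\Pi$ and pass to stalks.
\end{proof}

The proof is local, so it needs no Hausdorff condition. The lemma shows that $\nu$ is a Morita invariant, the representation being transported along the equivalence.

\subsection{Moving the vertices of the nerve}

The groupoid $\G^{p+1}\tto M^{p+1}$ acts on $\G_p$ along $(v_0,\dots,v_p)$ by
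\[
(h_0,\dots,h_p)\cdot(g_1,\dots,g_p)=(h_0g_1h_1^{-1},\dots,h_{p-1}g_ph_p^{-1}).
\]
Let $\G^{[p]}\tto\G_p$ be the action groupoid and $A^{[p]}=\bigoplus_jv_j^*A$ its Lie algebroid. Faces and degeneracies of the nerve lift to groupoid morphisms, by omitting or repeating one $h_j$.

An arrow of $\G^{[p]}$ amounts to its source, its target and any one of the $h_j$. Therefore $\G^{[p]}=v_j^!\G$ for every $j$, and each face map exhibits $\G^{[p]}$ as a pull-back of $\G^{[p-1]}$. The action of $\G$ identifies the representations $v_j^*E$ with one another. The whole construction commutes with the passage from $\G$ to $\bG$.

\section{Integration on an arbitrary Lie groupoid; Theorem 1}

We regard the integration of $D$ as a linear differential equation on $\G$ whose germs of solutions can be multiplied.

Some parts of this picture are known. Near the units, integration is always possible, with explicit formulas \cite{CMS}; the passage from local to global groupoids is discussed in \cite{FZ}. Periods along the source fibers are the classical obstruction for algebroid cocycles \cite[Corollary 2]{Cr}. The point used here is that the periods of a Spencer operator are germs of \emph{basic} forms, which often forces them to vanish.

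\subsection{Examples}

\begin{example}[Pfaffian groupoids]
Let $\G$ be $s$-connected with $\cgen=0$, for instance transitive, and let $\mathfrak g\subset A$ be a subbundle. By \cite[Section 6.1]{Sal}, a multiplicative distribution with symbol space $\mathfrak g$ is the same as a representation of $\G$ on $A/\mathfrak g$ together with a multiplicative $1$-form for which $l$ is the projection $A\to A/\mathfrak g$. As $l$ is onto, the Spencer operator determines the infinitesimal action, and hence the action. By Theorem \ref{T1}(a), these distributions correspond to the Spencer operators relative to $A\to A/\mathfrak g$ whose induced representation integrates to $\G$. This extends \cite[Theorem 2]{Sal} to such groupoids.
\end{example}

For compact source fibers, condition (a) is also necessary.

\begin{proposition}\label{sproper}
Let $\G$ be Hausdorff over a connected base, and let $s$ be proper with connected fibers. The Lie functor on $k$-forms is bijective for all $E$ if and only if the $s$-fibers have $H_1=0$ or $k>\dim M/\G$.
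\end{proposition}

\begin{proof}
Sufficiency is Theorem \ref{T1}(a). Suppose both conditions fail. Since $s$ is a fiber bundle, the spaces $E_x=H_1(s^{-1}(x))$ form a nonzero vector bundle, on which $\G$ acts through right translations.

A metric on $A$ gives metrics on the $s$-fibers for which right translations are isometries. For $\alpha\in A_x$, let $\eta(\alpha)\in E_x=H^1(s^{-1}(x))^*$ be the evaluation of harmonic representatives on $\alpha$. It is smooth because the spaces of harmonic forms have constant dimension. The right-invariant extension of $\eta$ to $s^{-1}(x)$, paired with $a\in E_x^*$, is the harmonic representative of $a$. This form is closed, so $\eta$ is an algebroid cocycle.

The principal stratum of $M/\G$ is an open manifold of dimension $\dim M/\G\ge k$, over which the quotient map is a submersion \cite{PPT}. Pulling back a compactly supported form from it gives an invariant form $\omega\in\Omega^k(M)$, $\omega\neq0$. Then $D(\alpha)=\omega\otimes\eta(\alpha)$, $l=0$, is a Spencer operator.

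Choose $X=(X_1,\dots,X_k)$ at a point $x$ with $\omega(X)\ne0$, and $0\ne a\in E_x^*$. The $s$-fiber of $\bG$ over $(X,a)$ is an affine bundle over $s^{-1}(x)$. If $\theta$ integrated $D$, its differential on that fiber would be $\omega(X)$ times the pull-back of the harmonic representative of $a$. That form is not exact, so $D$ does not integrate.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\subsubsection*{The equation}

Local $k$-forms on $\G$ with values in $t^*E$ are the sections of $\cW^0(A^{[1]})$. In the complex $\cW(A^{[1]})$ consider the equation
\begin{equation}\label{eq}
d\theta=t^*D-s^*D .
\end{equation}
Its right-hand side is closed. It also determines $D$, by evaluation on the first summand at the units.

A multiplicative form satisfies $\theta(h_0gh_1^{-1})=\theta(h_0)+\theta(g)-\theta(h_1)$ on $\bG$, whence $d\theta=t^*D_\theta-s^*D_\theta$. So a multiplicative form solves \eqref{eq} exactly when $D_\theta=D$.

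Let $\hG_D\to\G$ be the \'etale space of germs of solutions of \eqref{eq}. By Lemma \ref{poincare}, the solutions of the homogeneous equation form the sheaf $s^{-1}\cB$.

\subsubsection*{The groupoid structure}

Let $\theta_1,\theta_2$ be germs of solutions at composable arrows $g,h$. Near $(g,h)\in\G_2$,
\[
d(pr_1^*\theta_1+pr_2^*\theta_2)=v_0^*D-v_2^*D=m^*(t^*D-s^*D).
\]
Apply Lemma \ref{poincare} to the submersion $m$. In degree $1$ it shows that \eqref{eq} has a solution $\theta'$ near $gh$. In degree $0$ it shows that the closed germ $pr_1^*\theta_1+pr_2^*\theta_2-m^*\theta'$ is the pull-back of a closed germ. Since $m^*$ is injective, there is a unique germ of solution $\theta_1\theta_2$ at $gh$ with
\begin{equation}\label{prod}
m^*(\theta_1\theta_2)=pr_1^*\theta_1+pr_2^*\theta_2 .
\end{equation}
The product is continuous, because \eqref{prod} holds on a neighborhood of $(g,h)$. It is associative, because both triple products pull back to $\sum_jpr_j^*\theta_j$ on $\G_3$.

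At $1_x$, the map $u^*$ is a left inverse of the quasi-isomorphism $s^*$ of stalks, so it is a quasi-isomorphism too. As $u^*(t^*D-s^*D)=0$, there is a solution $\theta$ near $1_x$, and $u^*\theta$ is basic. Then $e_x=\theta-s^*u^*\theta$ is the unique germ of solution at $1_x$ with $u^*e_x=0$, and it depends continuously on $x$. Restricting \eqref{prod} along $g\mapsto(1,g)$ and $g\mapsto(g,1)$ shows that the $e_x$ are units.

The inversion lifts to the automorphism $(h_0,h_1;g)\mapsto(h_1,h_0;g^{-1})$ of $\G^{[1]}$, which exchanges $s$ and $t$. Hence $-i^*\theta$ is a solution whenever $\theta$ is. Restricting \eqref{prod} along $g\mapsto(g,g^{-1})$ shows that it is the inverse of $\theta$.

Thus $\hG_D$ is a groupoid, and $u^*$ identifies the kernel of $\hG_D\to\G$ with $\cB$. A continuous section is a global solution of \eqref{eq}. By \eqref{prod}, it is a groupoid morphism exactly when that solution is multiplicative. This proves the first assertion.

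\subsubsection*{The periods}

The image of $\hG_D$ is an open subgroupoid of $\G$ containing the units. Assume that $\G$ is $s$-connected, so that this image is $\G$. The restriction of $s^{-1}\cB$ to $s^{-1}(x)$ is constant. Therefore the $s$-fiber of $\hG_D$ over $x$ is a principal covering of $s^{-1}(x)$ with group $\cB_x$. As $\cB_x$ is a real vector space, the monodromy induces a linear map
\[
\mathrm{per}_x(D):H_1(s^{-1}(x))\longrightarrow\cB_x .
\]

Let $\hG_D^0$ be the union of the identity components of the $s$-fibers of $\hG_D$. It is an open subgroupoid, since the source map is a submersion. Its intersection with the kernel $\cB$ is the set of periods of loops.

If $D$ integrates, the coverings have sections and the periods vanish. Conversely, if the periods vanish, then $\hG_D^0\to\G$ is \'etale and bijective, and its inverse is a splitting. Every splitting takes values in $\hG_D^0$, so this one is unique.

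\subsubsection*{The three cases}

Case (b) is immediate, since then $\cB=0$.

For (a), let $\omega$ be a local basic form whose germ at $x$ is the period of a loop. As $\hG_D^0$ is open, the germ of $\omega$ at each nearby $y$ is the period of a loop in $s^{-1}(y)$. If $H_1(s^{-1}(y))=0$, this germ is zero. If $c(y)<k$, the value $\omega_y$ is zero, because it descends to a $k$-form on $T_yM/\rho(A_y)$. So $\omega$ vanishes on a dense subset of a neighborhood of $x$, and its germ at $x$ is zero.

In case (c), Lemma \ref{poincare} gives $\cH^0(A^{[1]})=\cH^1(A^{[1]})=0$. Equation \eqref{eq} then has exactly one germ of solution at each arrow, so $\hG_D\to\G$ is an isomorphism.\qed

\section{The van Est theorem with depth; Theorem 2}

The usual proof of the van Est theorem \cite{Cr} applies a Vietoris--Begle theorem to functions on the nerve. We first replace the functions by the complexes $\cW(A^{[p]})$. This leaves the total cohomology unchanged, but the new columns are locally exact below degree $\nu$.

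For the unshifted Vietoris--Begle theorem for Lie algebroids see \cite{Cr,Mei}, and for a sheaf-theoretic treatment of the van Est map see \cite{La}. The double complex $\sK$ below is an instance of Mehta's complex of an LA-groupoid \cite{Meh}. For Lie groups, Lemma \ref{model} corresponds to the description of smooth cohomology as the cohomology of $BG$ with coefficients in the Chevalley--Eilenberg complex; see Nariman \cite{Na}.

\subsection{A Vietoris--Begle lemma}

Let $f:X\to Y$ be a submersion of Hausdorff manifolds with homologically $n$-connected fibers of dimension $r$. Let $\omega_f=\mathrm{or}_f[r]$ be the relative orientation complex, and complete the trace map to a triangle
\[
T\longrightarrow Rf_!\,\omega_f\longrightarrow\R_Y\xrightarrow{+1}.
\]
By base change and Poincar\'e duality, $\cH^{-j}(Rf_!\omega_f)_y=H_j(f^{-1}(y))$, and the trace is the augmentation. So $T$ has cohomology only in degrees $\le-n-1$, and $\cS(f):=\cH^{-n-1}(T)$ has stalks $\widetilde H_{n+1}(f^{-1}(y))$.

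\begin{lemma}\label{VB}
Let $F$ be a bounded complex of sheaves of real vector spaces on $Y$, with $\cH^q(F)=0$ for $q<\nu$. Let $Q$ be the cone of $R\Gamma(Y,F)\to R\Gamma(X,f^{-1}F)$. Then $H^q(Q)=0$ for $q\le n+\nu$. For finite $\nu$,
\[
H^{n+\nu+1}(Q)=\Hom\big(\cS(f),\cH^\nu(F)\big),
\]
compatibly with base change along submersions.
\end{lemma}

\begin{proof}
For a submersion, $f^!F=f^{-1}F\otimes\omega_f$. Verdier duality \cite[Sections 3.1 and 3.3]{KS} therefore gives
\[
R\Gamma(X,f^{-1}F)=\RHom(\omega_f,f^!F)=\RHom(Rf_!\omega_f,F).
\]
Under this identification, pull-back is composition with the trace. Hence $Q=\RHom(T,F)$. Now $T$ lies in degrees $\le-n-1$ and $F$ in degrees $\ge\nu$. So $Q$ lies in degrees $\ge n+\nu+1$, and its cohomology in that degree is as stated. The trace and the adjunction are compatible with base change, which gives the last assertion.
\end{proof}

In Theorem \ref{T2}, $\cS=\cS(s)$. Right translations give an isomorphism $s^{-1}\cS\cong t^{-1}\cS$, and Lemma \ref{poincare} gives $s^{-1}\cH^\nu\cong\cH^\nu(A^{[1]})\cong t^{-1}\cH^\nu$. By $\Hom_\G(\cS,\cH^\nu)$ we mean the sheaf morphisms that intertwine these isomorphisms.

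\subsection{A model for the van Est map}

Let $X_p$ be the manifold of tuples $a=(a_0,\dots,a_p)$ of arrows with a common target $\pi(a)$. The faces of $X_\bullet$ omit one entry. Consider the simplicial submersion
\[
\kappa:X_p\to\G_p,\qquad\kappa(a)=(a_0^{-1}a_1,\dots,a_{p-1}^{-1}a_p),
\]
which is $s$ for $p=0$. The map $a\mapsto a_0$ identifies its fibers with $s$-fibers.

We lift $\kappa$ to a morphism $\pi^!\G\to\G^{[p]}$ by sending $(a',h,a)$ to the arrow with $h_j=(a'_j)^{-1}ha_j$. This identifies $\pi^!\G$ with $\kappa^!\G^{[p]}$. We obtain a map of first quadrant double complexes
\[
\kappa^*:\ \sK^{p,q}:=W^q(A^{[p]})\longrightarrow\sL^{p,q}:=W^q(\pi^!A\to X_p).
\]

\begin{lemma}\label{model}
The projection $\varepsilon:\Tot\sK\to\sK^{\bullet,0}=\Omega^k(\G_\bullet,E)$ and the map $\pi^*:W(A)\to\Tot\sL$ are quasi-isomorphisms. In cohomology, $(\pi^*)^{-1}\kappa^*=\pm\VE\circ\,\varepsilon$.
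\end{lemma}

\begin{proof}
It suffices to prove this for the ordinary groupoid and algebroid cochains of an arbitrary Lie groupoid. The statement then follows by applying that case to $\bG$ and taking the image of $\Pi$.

A point of $A^{[p]}$ is a tuple $(g;\alpha_0,\dots,\alpha_p)$ with $\alpha_j\in A_{v_j(g)}$. Let $\sigma_j$ be the degeneracies of the nerve. The vector bundle maps
\[
A^{[p]}\to A^{[p+1]},\qquad(g;\alpha_0,\dots,\alpha_p)\mapsto(\sigma_jg;\alpha_0,\dots,\alpha_j,0,\dots,0),\qquad0\le j\le p,
\]
form a simplicial homotopy between the identity and the fiberwise zero map. For $q>0$, the latter induces zero on $\Gamma(\wedge^q(A^{[\bullet]})^*)$. So the rows of $\sK$ with $q>0$ are exact, and $\varepsilon$ is a quasi-isomorphism.

Put $X_{-1}=M$. The maps $a\mapsto(1_{\pi(a)},a)$ form an extra degeneracy of the augmented simplicial manifold $X_\bullet$. They commute with $\pi$, so they lift to the pull-back algebroids. Thus the rows of $\sL$, augmented by $W(A)$, are exact, and $\pi^*$ is a quasi-isomorphism.

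Finally, let $j^*$ be the restriction of $\sL$ to the subalgebroids $\ker d\kappa\subset\pi^!A$. Its target is Crainic's double complex of forms along the fibers of $\kappa$. For that complex it is known that $j^*\pi^*$ is a quasi-isomorphism and that $\VE=\pm(j^*\pi^*)^{-1}\kappa^*$ in cohomology; see \cite{Cr} and \cite{LM}, whose conventions differ from ours by inversion. Since $\ker d\kappa$ is mapped to the zero section of $A^{[p]}$, we have $j^*\kappa^*=\kappa^*\varepsilon$. Hence
\[
(\pi^*)^{-1}\kappa^*=(j^*\pi^*)^{-1}j^*\kappa^*=\pm\VE\circ\,\varepsilon.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

By Lemma \ref{poincare}, the complex $F_p=\cW(A^{[p]})$ on $\G_p$ has no cohomology sheaves below degree $\nu$, and $\kappa^{-1}F_p\to\cW(\pi^!A)$ is a quasi-isomorphism. The Weil sheaves are fine. So the map of columns $\sK^{p,\bullet}\to\sL^{p,\bullet}$ represents
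\[
R\Gamma(\G_p,F_p)\longrightarrow R\Gamma(X_p,\kappa^{-1}F_p).
\]
By Lemma \ref{VB}, its cone $Q_p$ has no cohomology in degrees $\le n+\nu$.

The cone $Q$ of $\kappa^*:\Tot\sK\to\Tot\sL$ is the total complex of the $Q_p$, $p\ge0$. Hence $H^q(Q)=0$ for $q\le n+\nu$. For finite $\nu$, the group $H^N(Q)$ is the equalizer of the two face maps $H^N(Q_0)\tto H^N(Q_1)$. The faces $X_1\tto X_0$ exhibit $X_1\to\G_1$ as the base change of $s:X_0\to M$ along $s$ and along $t$. Lemma \ref{VB} therefore identifies the equalizer with $\Hom_\G(\cS,\cH^\nu)$.

By Lemma \ref{model}, the long exact sequence of the cone reads
\[
\cdots\to H^{p-1}(Q)\to H^p(\G)\xrightarrow{\VE}H^p(A)\to H^p(Q)\to\cdots .
\]
This gives the range of bijectivity and the exact sequence. Lastly, $H^p(A)$ is the hypercohomology of $\cW(A)$, so it vanishes for $p<\nu$. These degrees lie in the range of bijectivity, so $H^p(\G)$ vanishes there too.\qed

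\section{Optimality; Theorem 3 and Corollary 1}

We insert a sphere into the source fibers, but only over an open set on which $\cH^\nu$ has a nonzero section. The algebroid cohomology detects this sphere and the groupoid cohomology does not.

\begin{proof}[Proof of Theorem \ref{T3}]
Choose an open set $U\subset M$ with $\cH^\nu(U)\ne0$, and distinct points $o,\infty\in S^{n+1}$. Put
\[
M'=\big(U\times S^{n+1}\big)\cup\big(M\times(S^{n+1}\setminus\{\infty\})\big),
\]
an open subset of $M\times S^{n+1}$. The projection $f:M'\to M$ is a submersion with homologically $n$-connected fibers, and has the section $\sigma(x)=(x,o)$. The sheaf $\cS(f)$ is constant of rank one on $U$ and has zero stalks elsewhere. So it is the extension by zero $\R_U$.

Let $\G'=f^!\G$, with algebroid $A'$. It is Morita equivalent to $\G$, and Hausdorff if $\G$ is. Each of its $s$-fibers maps to an $s$-fiber of $\G$ by a base change of $f$. By Lemma \ref{VB} with $F=\R$, the $s$-fibers of $\G'$ are homologically $n$-connected.

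The section lifts to a morphism $\sigma:\G\to\G'$ with $f\sigma=\mathrm{id}$. So $f^*:H^\bullet(A)\to H^\bullet(A')$ is injective in all degrees. By Lemmas \ref{poincare} and \ref{VB}, its cokernel in degree $N=n+\nu+1$ is then
\[
\Hom(\R_U,\cH^\nu)=\cH^\nu(U)\ne0 .
\]
On the other hand, $\sigma f$ is smoothly naturally isomorphic to the identity of $\G'$, and the same holds for the big groupoids. So $f^*:H^N(\G)\to H^N(\G')$ is bijective. By naturality, the image of the van Est map of $\G'$ lies in $f^*H^N(A)$, a proper subspace of $H^N(A')$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Sufficiency follows from Theorem \ref{T1}(b),(c) and the Morita invariance of $\nu$.

For necessity, apply Theorem \ref{T3} with $n=-1$ and $\nu\le1$ for the first statement, and with $n=\nu=0$ for the second. We obtain a groupoid for which $\VE$ is not surjective in degree $0$ or $1$. In degree $1$, some Spencer operator does not integrate. In degree $0$, some basic form $\omega$ is not invariant, and $\delta\omega$ is a nonzero multiplicative form with zero Spencer operator.
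\end{proof}

\section{Estimates for the depth; Theorem 4}

The leading part of the Weil differential is the Koszul differential of the anchor. This turns lower bounds on $\nu$ into commutative algebra and, for proper groupoids, into a dimension estimate for representations of compact groups.

For proper groupoids, Arias Abad and Crainic proved that $H^p(\Omega^k(\G_\bullet))=0$ for $p>k$ \cite{AC2}. Corollary \ref{C2} supplies the opposite bound, so these groups are confined to the band
\[
k-\dim M/\G\ \le\ p\ \le\ k .
\]
For \emph{regular} proper groupoids the band can be read off from the computations in \cite{AC2,KT}. The new case is that of singular orbits.

\subsection{Examples}

\begin{example}
For the bundle of groups $S^1\times\R^c\tto\R^c$ with trivial coefficients, the Weil differential is zero. The first nonzero term of the complex is in degree $\max(0,k-c)$. So the bounds $k-c_{\max}$ and $k-\dim M/\G$ are attained for all $k\ge c$.
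\end{example}

\begin{example}[Properness is needed]\label{nonproper}
Let $k\ge2$, and let $\G$ be the action groupoid of the group of linear automorphisms of $\R^k$ that fix $\{x^1=0\}$ pointwise. The action is generated by the vector fields $x^1\partial_j$, and $\cgen=0$.

Put $\omega=dx^1\wedge\dots\wedge dx^k/x^1$. Then $l(\alpha)=i_{\rho(\alpha)}\omega$ and its exterior derivative $D(\alpha)=L_{\rho(\alpha)}\omega$ extend smoothly to $\R^k$, and by continuity they form a Spencer operator. A primitive of it near the origin would equal $\omega$ where $x^1\ne0$, which is impossible. So $\nu=1<k-\cgen$.
\end{example}

\subsection{The Koszul complex of the anchor}

Choose coordinates $x^a$ near $x\in M$ and local frames of $A$ and $E$. Let $\rho^a_j$ be the matrix of the anchor, let $C_x^\infty$ be the ring of germs at $x$, and put
\[
f^a=\sum_j\rho^a_j\,y^j\ \in\ C^\infty_x[y].
\]

\begin{lemma}\label{koszul}
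If the Koszul homology of the sequence $(f^a)$ over $C_x^\infty[y]$ vanishes in degrees $>c$, then $\cH^q_x=0$ for $q<k-c$.
\end{lemma}

\begin{proof}
We recall the local form of the Weil complex \cite{AC1,CD}. Let $\xi^j$ be the dual frame of $A$. The $r$-th copy of $TA$ in $\bA$ contributes generators $\dot x_r^a$ and $\dot\xi^j_r$ of degrees $0$ and $1$, with
\[
d\dot x^a_r=\sum_j\rho^a_j\,\dot\xi^j_r+\sum_{j,b}\partial_b\rho^a_j\,\dot x_r^b\,\xi^j .
\]
Alternation turns the $\dot x^a_r$ into anticommuting symbols $dx^a$, and the $\dot\xi_r^j$ into commuting symbols $y^j$. Thus $\cW^q_x$ is free over $C_x^\infty$ on the monomials
\[
\xi^I\,y^J\,dx^L\otimes e,\qquad|I|+|J|=q,\quad|J|+|L|=k,
\]
where $e$ runs through the frame of $E$.

Filter the complex by the powers of the ideal $(\xi)$; this filtration is finite. The differentials of functions, of the $y^j$ and of $e$ lie in $(\xi)$, and $d\xi^j\in(\xi)^2$. Moreover $d(dx^a)\equiv\pm f^a$ modulo $(\xi)$. So the associated graded complex is a sum of copies of the part $|J|+|L|=k$ of the Koszul complex, shifted by $|I|\ge0$. By hypothesis, its cohomology occurs only for $|L|\le c$. There $q\ge|J|\ge k-c$.
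\end{proof}

\subsection{A dimension estimate for compact groups}

\begin{proposition}\label{dim}
Let $V$ be a real representation of a compact Lie group $K$, and let $c$ be the least codimension of an orbit. Then the complex variety
\[
Z=\{(\xi,v)\in\fk_\C\times V_\C:\ \xi v=0\}
\]
has dimension $\dim K+c$.
\end{proposition}

In the language of \cite{Po}, this says that $V_\C$ is modality-regular, which is not true of all representations of reductive groups. For the adjoint representation, $Z$ is the commuting variety. The link between modality and moment maps used below is standard; see \cite{BLLT,HS}. The second step of the proof adapts the familiar argument that nilpotent cones are isotropic; compare \cite{Gi}. We have not found the proposition stated in this generality.

\begin{proof}
We may assume that $K$ is connected. Put $b=\dim V$ and extend an invariant inner product bilinearly to $V_\C$. Give $\bV=V_\C\oplus V_\C$ the symplectic form
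\[
\omega\big((v_1,v_2),(v_1',v_2')\big)=\langle v_1,v_2'\rangle-\langle v_2,v_1'\rangle .
\]
The zero set of the moment map of the complexified group $K_\C$ is
\[
Y=\{w\in\bV:\omega(\xi w,w)=0\ \text{for all }\xi\in\fk_\C\}=\{(v_1,v_2):v_2\perp\fk_\C v_1\}.
\]
Over the locus of $v\in V_\C$ with $\dim\fk_\C v=r$, the varieties $Z$ and $Y$ are vector bundles of ranks $\dim K-r$ and $b-r$. So $\dim Z-\dim K=\dim Y-b$. The open locus $r=b-c$ shows that this number is at least $c$. It remains to prove that $\dim Y\le b+c$.

Differentiating the equations of $Y$ gives a fact that we use repeatedly:
\begin{equation}\label{orth}
\text{the velocity at $w$ of a curve in $Y$ is $\omega$-orthogonal to }\fk_\C w .
\end{equation}

\emph{Step 1: a countable decomposition of $Y$.} For a one-parameter subgroup $\lambda:\C^*\to K_\C$, let $\bV_{\ge0}$ be the sum of its weight spaces of nonnegative weight. Let $p:\bV_{\ge0}\to\bV$ be the projection $p(w)=\lim_{z\to0}\lambda(z)w$ onto weight zero. For a closed connected subgroup $H\subset K$, consider the locally closed set
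\[
Y_{H,\lambda}=\{w\in Y\cap\bV_{\ge0}:\ \text{the isotropy Lie algebra of $p(w)$ is }\fh_\C\}.
\]

Let $w\in Y$. By the Hilbert--Mumford theorem in the form \cite[Theorem 4.2]{Bi}, there is a $\lambda$ for which $p(w)$ exists and has a closed orbit. The stabilizer of $p(w)$ is then reductive, by Matsushima's theorem \cite{Mat}. So its identity component is conjugate to some $H_\C$. A compact Lie group has countably many conjugacy classes of closed subgroups \cite{Pa}, so $H$ can be taken from a fixed countable list. After the conjugation, $\lambda$ takes values in $H_\C$, and a further conjugation in $H_\C$ moves it into a fixed maximal torus. Hence $Y$ is the union of countably many sets $K_\C\cdot Y_{H,\lambda}$.

It therefore suffices to bound $\dim(K_\C\cdot S)$ for each smooth locally closed subvariety $S\subset Y_{H,\lambda}$. This dimension is at most the maximal rank of the action map $K_\C\times S\to\bV$. By equivariance, we must show that
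\[
T=\fk_\C w+T_wS
\]
has dimension at most $b+c$ for every $w\in S$.

\emph{Step 2: the rank of $\omega$ on $T$.} By \eqref{orth}, $\fk_\C w$ lies in the kernel of $\omega|_T$. Since $\omega$ pairs opposite weights, $\omega=p^*\omega$ on $\bV_{\ge0}$. So $\omega$ has the same rank on $T$ as on $p(T_wS)$.

Put $w_0=p(w)$. Let $\fk^H$ be the centralizer of $H$ in $\fk$, and put $e=\dim\fk^H-\dim(\fk^H\cap\fh)$. The fixed space $\bV^H$ is symplectic, of dimension $2\dim V^H$. It contains $I=\fk^H_\C w_0$, which has dimension $e$ and is isotropic by \eqref{orth}.

The map $p$ sends $S$ into $Y\cap\bV^H$. By \eqref{orth} again, $p(T_wS)$ lies in the $\omega$-orthogonal of $I$ inside $\bV^H$. On that orthogonal, $\omega$ has rank $2(\dim V^H-e)$. Hence
\[
\operatorname{rank}\omega|_T\le2(\dim V^H-e).
\]
The kernel of $\omega|_T$ lies in the $\omega$-orthogonal of $T$, so it has dimension at most $2b-\dim T$. Adding the two bounds gives
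\[
\dim T\le b+\dim V^H-e .
\]

\emph{Step 3: $\dim V^H-e\le c$.} This step takes place in the real representation. Choose $v\in V^H$ whose isotropy algebra $\fk_v$ has least dimension, and let $\Sigma=(\fk v)^\perp$. Averaging over $H$ gives $(\fk v)^H=\fk^Hv$. This space has dimension at most $e$, so $\dim\Sigma^H\ge\dim V^H-e$.

For small $z\in\Sigma^H$, the slice theorem gives $\fk_{v+z}\subset\fk_v$, and minimality forces equality. Thus $\fk_v$ annihilates $\Sigma^H$. As $\fk_v$ acts by skew-symmetric maps, $\fk_vz\perp\Sigma^H$ for every $z\in\Sigma$. So all $K_v$-orbits in $\Sigma$ have codimension at least $\dim\Sigma^H$. By the slice theorem, the same holds for all $K$-orbits in $V$ near $v$. The orbits of codimension $c$ are dense, so $c\ge\dim\Sigma^H\ge\dim V^H-e$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

Koszul homology is unchanged by invertible $C^\infty_x$-linear changes of the $f^a$ and of the $y^j$. We may therefore assume that $f^a=y^a$ for $a\le\dim M-c(x)$. These elements form a regular sequence. So the Koszul homology is that of the remaining $c(x)$ elements over the quotient ring, and it vanishes in degrees $>c(x)$. Lemma \ref{koszul} gives $\nu\ge k-c_{\max}$.

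A basic $k$-form vanishes wherever $c(x)<k$. Hence $\cB=0$ if $k>\cgen$.

Now let $\G$ be proper. Let $K$ be the isotropy group at $x$ and $V$ its normal representation. By the local linearization theorem \cite{CS,PPT}, near $x$ the algebroid $A$ is isomorphic to $(\fk\ltimes V)\times T\R^r$ near the origin. The least orbit codimension $c$ in $V$ satisfies $c\le\cgen$.

In these coordinates the $f^a$ are real polynomials: the components of $\xi v$, and $r$ further variables $y^j$. By Proposition \ref{dim}, their complex zero set has codimension $\dim V-c+r=\dim M-c$. This is the height of the ideal they generate in the polynomial ring $\R[x,y]$. It is also the grade of that ideal, since the ring is Cohen--Macaulay.

The Koszul homology of a sequence of $\ell$ elements generating an ideal of grade $g$ vanishes in degrees $>\ell-g$ \cite[Theorem 1.6.17]{BH}. Here $\ell=\dim M$, so it vanishes in degrees $>c$ over $\R[x,y]$.

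It remains to pass to smooth coefficients, as is done for moment maps in \cite{HS}. By Malgrange's theorem \cite[Chapter VI, Corollary 1.12]{Mal}, $C_x^\infty$ is flat over the ring of analytic germs, which is flat over $\R[x]$. The vanishing therefore persists over $C_x^\infty[y]$. By Lemma \ref{koszul}, $\cH^q_x=0$ for all $q<k-\cgen$ and all $x\in M$.\qed

\end{document}
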